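\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\x}{\mathbf x}
\DeclareMathOperator{\meas}{meas}

\title{A Central Limit Theorem for Coprime Pairs and Lattice Points\\ in Thin Hyperbolic Annuli of Every Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count coprime pairs, or all integer points, between randomly translated hyperbolas $uv=t$ and $uv=t+H$, with $t$ uniform in $[T,2T]$.
We prove that, for most translations, the count is asymptotically normal as soon as the area tends to infinity and the width tends to zero.
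This is the analogue of the Bleher--Lebowitz conjecture for the shifted hyperbola, in its entire range.
The earlier theorems for circles, ellipses and hyperbolas require width $T^{-o(1)}$.
When the area stays bounded, the limit is Poisson.
The proof uses no moment beyond the fourth: the count is approximated by a martingale whose quadratic variation is controlled by counting lattice points near a cone.
\end{abstract}

\section{Introduction}

A thin annulus is expected to meet a lattice much as it would meet a random set.
Bleher--Lebowitz~\cite{BL} conjectured that the number of lattice points in an annulus of random radius is asymptotically normal whenever the width tends to zero and the area tends to infinity.
Hughes--Rudnick~\cite{HR} proved this for circular annuli whose width decays more slowly than every power of the radius.
Under the same restriction, Wigman~\cite{W} treated generic ellipses and Lester--Yesha~\cite{LY} treated the hyperbola.
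These proofs compute all moments. Once the width is a fixed negative power of the radius, they reach only finitely many.

For randomly translated annuli, Cheng--Lebowitz--Major~\cite{CLM} and Colzani--Gariboldi--Gigante~\cite{CGG} found the variance at much smaller widths, but the limit law is open; see~\cite[Section~4.2]{Sch}.
Sinai~\cite{Si} and Major~\cite{Ma} obtained a Poisson law at bounded area when the curve itself is drawn from an infinite-dimensional random family.

Ji~\cite{Ji} recently proved a central limit theorem for coprime pairs in randomly translated disks, where the variance accumulates evenly over logarithmically many scales.
A thin annulus between two hyperbolas shares this feature.
We use it to obtain the conjectured law at every width, both for coprime pairs and for the full lattice.

Write $\meas$ for Lebesgue measure and $e(s)=\exp(2\pi is)$.
Let $\mathbb S$ be either $\mathbb V=\{\mathbf n\in\mathbb Z^2:\gcd(n_1,n_2)=1\}$, with density $\rho=6/\pi^2$, or $\mathbb Z^2$, with density $\rho=1$.
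For $H=H(T)>0$ put $U=\max\{1,H\}$ and
\[
\begin{aligned}
\mathcal A(t)&=\{(u,v)\in\mathbb R^2:\ u,v\ge U,\ t<uv\le t+H\},\\
G(t;\x)&=\#\{\mathbf n\in\mathbb S:\ \mathbf n-\x\in\mathcal A(t)\}.
\end{aligned}
\tag*{(1.1)}
\]
The condition $u,v\ge U$ removes the two infinite ends.
For $H=o(\sqrt t)$, the annulus has area $H\log(t/U^2)+O(H^2/t)$, and its greatest width is of order $H/\sqrt t$.
As in~\cite{Ji}, we average $\x$ over a disk of radius $R$ and let $R\to\infty$ first.
For a real function $Z$ of $t$, set
\[
\mathcal D_T(Z)=\sup_{\nu\in\mathbb R}
\left|\frac1T\meas\{t\in[T,2T]:Z(t)\ge\nu\}-\frac1{\sqrt{2\pi}}\int_\nu^\infty e^{-y^2/2}\,dy\right|.
\]

\begin{theorem}\label{thm:clt}
Suppose that
\[
H\log T\to\infty,\qquad H/\sqrt T\to0.
\tag*{(1.2)}
\]
Then
\[
\lim_{T\to\infty}\limsup_{R\to\infty}\frac1{\pi R^2}\int_{|\x|\le R}
\mathcal D_T\!\left(\frac{G(t;\x)-\rho\meas\mathcal A(t)}{\sqrt{\rho H\log(T/H^2)}}\right)d\x=0.
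\tag*{(1.3)}
\]
\end{theorem}

Thus, for most individual centres, averaging over $t$ alone gives a normal law.
The case $\mathbb S=\mathbb Z^2$ describes the shifted divisor problem in short intervals, including those of length $T^\theta$ for every $0\le\theta<1/2$.

\begin{corollary}\label{cor:div}
Let $D(t;\alpha,\beta)=\#\{n_1,n_2\ge1:(n_1+\alpha)(n_2+\beta)\le t\}$, and let $\Psi$ be the digamma function. Under (1.2),
\[
\int_0^1\!\!\int_0^1\mathcal D_T\!\left(
\frac{D(t+H;\alpha,\beta)-D(t;\alpha,\beta)-H\bigl(\log t-\Psi(1+\alpha)-\Psi(1+\beta)\bigr)}{\sqrt{H\log(T/H^2)}}
\right)d\alpha\,d\beta\longrightarrow0.
\]
\end{corollary}

At the lower end of the range (1.2), the normal law gives way to a Poisson law.

\begin{theorem}\label{thm:poisson}
If $H\log T\to\lambda\in(0,\infty)$, then for every integer $n\ge0$,
\[
\lim_{T\to\infty}\limsup_{R\to\infty}\frac1{\pi R^2}\int_{|\x|\le R}
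\left|\frac1T\meas\{t\in[T,2T]:G(t;\x)=n\}-e^{-\rho\lambda}\frac{(\rho\lambda)^n}{n!}\right|d\x=0.
\]
\end{theorem}

The part of the annulus with $u\asymp2^j$ responds to vertical translation at frequencies near $2^j/H$.
The count therefore resembles a lacunary series, and we approximate it by a martingale.
The main work is a law of large numbers for the sum of the squared increments.
A trigonometric substitution turns the relevant fourth-moment problem into a count of lattice points near a quadratic cone, which we bound using a theorem of Eskin--Margulis--Mozes~\cite{EMM}.
We do not settle the conjecture for circles, where all arcs respond at the same frequency, and we say nothing about a prescribed centre such as $\x=\mathbf0$.

The probabilistic mechanism goes back to Salem--Zygmund~\cite{SZ}, and we use it through the martingale theorem of McLeish~\cite{Mc}.
Cutting a hyperbolic region into nearly independent pieces also underlies the limit theorems of Beck~\cite{Be}, Dolgopyat--Fayad--Vinogradov~\cite{DFV} and Bj\"orklund--Gorodnik~\cite{BG}.
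There the product of the coordinates stays bounded, so all pieces are linear images of one fixed region. Here every piece becomes infinitely long and thin as $T\to\infty$.
The duality step in Lemma~\ref{lem:cone} is in the spirit of Huxley~\cite{Hu}.

The letter $p$ always stands for a prime, $\mu$ is the M\"obius function, and $\widehat f(\xi)=\int f(y)e(-\xi\cdot y)\,dy$.
We assume throughout that $T$ is large.

\section{Notation and Propositions}

In Sections 2--6 we assume (1.2). Put
\[
N=\frac T{H^2},\qquad L=\log N,\qquad V=HL,\qquad \Theta=\frac1{L\min\{H,\sqrt N\}}.
\tag*{(2.1)}
\]
Then $L,V\to\infty$, $\Theta\to0$ and $L\le2\log T$. Since $\min\{H^3,T/H\}\le T^{3/4}$, we also have
\[
H\Theta\ge\frac1L,\qquad \log\frac1\Theta\ll\min\{L,\log V\},\qquad \frac{\Theta^2T}H\ge T^{1/5}.
\tag*{(2.2)}
\]

For $z\ge1$ let $Q_z=\prod_{p\le z}p$ and $\mathbb V_z=\{\mathbf n\in\mathbb Z^2:\gcd(n_1,n_2,Q_z)=1\}$.
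This set has density $\rho_z=\prod_{p\le z}(1-p^{-2})$, and $\mathbb V_1=\mathbb Z^2$.
The symbol $\E$ denotes the mean over $t\in[T,2T]$ and, independently, over $\x=(x_1,x_2)$ in a period square.
Following~\cite{Ji}, we expand
\[
S_z(f):=\sum_{\mathbf n\in\mathbb V_z}f(\mathbf n-\x)-\rho_z\int f
=\sum_{\xi\in Q_z^{-1}\mathbb Z^2\setminus\{\mathbf0\}}c_z(\xi)\widehat f(\xi)e(-\xi\cdot\x).
\tag*{(2.3)}
\]
Here $c_z(\xi)=\rho_z\mu(q)\prod_{p\mid q}(p^2-1)^{-1}$ when $\xi$ has exact denominator $q$. These are the Fourier coefficients of the indicator of $\mathbb V_z$, and
\[
|c_z(\xi)|\le q^{-2},\qquad \sum_{\xi\bmod\mathbb Z^2}c_z(\xi)^2=\rho_z.
\tag*{(2.4)}
\]
Our test functions depend on $t$ and have the form
\[
f^{w,g}(u,v)=\mathbf1_{\{u\ge U\}}\,w\!\left(\frac u{\sqrt t}\right)g\!\left(\frac{uv-t}H\right).
\tag*{(2.5)}
\]

\begin{proposition}\label{prop:var}
Let $g$ be real and measurable with $|g(s)|\le C(1+|s|)^{-2}$.
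Let $w:(0,\infty)\to[0,1]$ be smooth and supported in $(0,2]$, with $|yw'(y)|+|y^2w''(y)|\le C$.
Then, for all $z'\ge z\ge1$,
\[
\E S_z(f^{w,g})^2+z\,\E\left|S_{z'}(f^{w,g})-\frac{\rho_{z'}}{\rho_z}S_z(f^{w,g})\right|^2
\ll H\|g\|_2^2\int_{U/(2\sqrt T)}^2w(y)^2\frac{dy}y+O_C(H),
\tag*{(2.6)}
\]
where the constant in $\ll$ is absolute.
\end{proposition}

For $\xi=(m,k)$ with $km>0$, define its signed length and its slope by
\[
[\xi]=\operatorname{sgn}(k)\sqrt{km},\qquad \sigma(\xi)=\tfrac12\log(k/m).
\]
We call four such vectors \emph{narrow} if any two of their slopes differ by less than $\Theta$.
We shall use scales $Y$, and associated frequency sizes $K$ and $M$, with
\[
L^5N^{-1/2}\le Y\le L^{-5},\qquad K=Y\sqrt N,\qquad M=\sqrt N/Y.
\tag*{(2.7)}
\]
Thus $KM=N$, $K\ge L^5$ and $K/M\le L^{-10}$.

\begin{proposition}\label{prop:count}
Assume (2.7), and let $C,X\ge1$ and $\kappa\ge1/L$.
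Consider the quadruples of integer vectors $\mathbf v_i=(m_i,k_i)$ with $m_i/M,\,k_i/K\in[1/C,C]$ that are not narrow and satisfy
\[
\mathbf v_1+\mathbf v_2=\mathbf v_3+\mathbf v_4,\quad \mathbf v_1\ne\mathbf v_3,\quad |k_1-k_3|\le\kappa K,\quad
\bigl|[\mathbf v_1]+[\mathbf v_2]-[\mathbf v_3]-[\mathbf v_4]\bigr|\le\frac X{\sqrt T}.
\tag*{(2.8)}
\]
Their number is $O_C\bigl(X^2\kappa N^2(1+H^{-1}\log(1/\Theta))\bigr)$.
\end{proposition}

\begin{proposition}\label{prop:square}
Fix $z\ge1$ and a real Schwartz function $g$ with $\widehat g$ supported in $\{1/b\le|s|\le b\}$.
Fix a smooth $w_0:(0,\infty)\to[0,1]$ supported in $[1,A]$, and fix $\Gamma\ge2A$.
Let $Y_1,\dots,Y_J$ be the integer powers of $\Gamma$ satisfying (2.7), and put $w_j(y)=w_0(y/Y_j)$.
Then there are real trigonometric polynomials $P_j$ in $\x$, with coefficients depending on $t$, such that $S_z(f^{w_j,g})=P_j+O(T^{-10})$ and every frequency $(m,k)$ of $P_j$ satisfies
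\[
km>0,\qquad \frac{Y_j}2\le\sqrt{k/m}\le2AY_j,\qquad \frac{\sqrt N}{2b}\le\sqrt{km}\le2b\sqrt N.
\tag*{(2.9)}
\]
Moreover,
\[
\E\left|\sum_{j\le J}P_j^2-\rho_zJH\|g\|_2^2\int w_0(y)^2\frac{dy}y\right|=o(V),
\qquad \E\max_{j\le J}P_j^2=o(V).
\tag*{(2.10)}
\]
\end{proposition}

\section{Proof of Proposition 2.1}

\begin{proof}
Write $f=f^{w,g}$ and, for $q\ge1$,
\[
\Sigma_q=\E\left|\sum_{\mathbf n\in q\mathbb Z^2}f(\mathbf n-\x)-q^{-2}\int f\right|^2
=q^{-4}\sum_{\xi\in q^{-1}\mathbb Z^2\setminus\{\mathbf0\}}\E|\widehat f(\xi)|^2.
\]
By (2.3) and (2.4), $\E S_z(f)^2\le\sum_q\Sigma_q$.
In the difference in (2.6), all frequencies with denominator at most $z$ cancel, so its mean square is at most $\sum_{q>z}\Sigma_q$.
It is therefore enough to bound $q^2\Sigma_q$ by the right-hand side of (2.6).

The points $\mathbf n-\x$ lie in the columns $u\in q\mathbb Z-x_1$. Expanding in $x_2$ gives
\[
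\sum_{\mathbf n\in q\mathbb Z^2}f(\mathbf n-\x)
=\sum_{k\in\mathbb Z}e\!\left(-\frac{kx_2}q\right)\sum_{u\ge U}w\!\left(\frac u{\sqrt t}\right)
\frac H{qu}\,\widehat g\!\left(\frac{kH}{qu}\right)e\!\left(-\frac{kt}{qu}\right).
\tag*{(3.1)}
\]
The function $\mathbf1_{\{u\ge U\}}w(u/\sqrt t)/u$ has total variation $O_C(1/U)$.
Hence the term $k=0$ differs from $q^{-2}\int f$ by $O_C(H/(qU))$, whose square is $O_C(H/q^2)$.

For $k\ne0$ we use Parseval's identity in $x_2$.
We majorize the average in $t$ by a fixed smooth weight $\Omega(t/T)$, with $\Omega$ supported in $[1/2,3]$, and open the square as a sum over columns $u,u'\le4\sqrt T$.
For $u=u'$ we have
\[
\sum_{k}\left(\frac H{qu}\right)^2\left|\widehat g\!\left(\frac{kH}{qu}\right)\right|^2
=\frac H{qu}\sum_{n\in\mathbb Z}\int g(s)\,g\!\left(s+\frac{nqu}H\right)ds
=\frac H{qu}\left(\|g\|_2^2+O_C\!\left(\frac{H^2}{u^2}\right)\right).
\tag*{(3.2)}
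\]
Averaging over $x_1$ replaces $\sum_u$ by $q^{-1}\int du$. Since $U\ge H$, these terms give the required bound.
For $u\ne u'$, two integrations by parts in $t$ give a total of
\[
\ll_C\sum_{k\ne0}\sum_{u\ne u'}\frac{H^2}{q^2uu'}\left(\frac{quu'}{Tk(u-u')}\right)^2
\ll\frac{H^2}T\sum_{u\ne u'}\frac1{(u-u')^2}
\ll\frac{H^2}{q^3\sqrt T}\ll\frac H{q^2}.
\tag*{(3.3)}
\]
\end{proof}

We record a bound for pairs of columns for later use.
Fix $x_1$ and $u\ne u'$.
The number $t/u-t/u'$ is uniform on an interval of length $T|u-u'|/(uu')$.
So the pair $(x_2+t/u,\,x_2+t/u')$ has density at most $1+uu'/(T|u-u'|)$ on $(\mathbb R/\mathbb Z)^2$, and therefore
\[
\E\sum_{v,v'\in\mathbb Z-x_2}\left|g\!\left(\frac{uv-t}H\right)g\!\left(\frac{u'v'-t}H\right)\right|
\le\|g\|_1^2\left(\frac{H^2}{uu'}+\frac{H^2}{T|u-u'|}\right).
\tag*{(3.4)}
\]

\section{Proof of Proposition 2.2}

Constants in this section may depend on $C$.
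We use the following case of~\cite[Theorem~2.3]{EMM}: uniformly for $\mathcal Q$ in a compact set of real quadratic forms of signature $(2,1)$,
\[
\#\{\mathbf n\in\mathbb Z^3:|\mathbf n|\le B,\ |\mathcal Q(\mathbf n)|\le3\}\ll B\log B\qquad(B\ge2).
\tag*{(4.1)}
\]

\begin{lemma}\label{lem:cone}
Let $\Lambda=a\mathbb Z\times D\mathbb Z\times\mathbb Z$, where $1\le a\le C$ and $D\ge1$.
Let $D/M\le r\le1$, and let $I\subseteq[0,\pi]$ be an interval.
The number of points of $\Lambda$ within distance $Cr^2M$ of the set $\{s(\cos\psi,\sin\psi,1):0\le s\le CM,\ \psi\in I\}$ is
\[
\ll\frac{|I|r^2M^3}D+r^3M^3+rM^2\log^2(2M).
\tag*{(4.2)}
\]
\end{lemma}

\begin{proof}
For each $\psi$ take the orthonormal basis
\[
\mathbf e_1=\frac{(\cos\psi,\sin\psi,1)}{\sqrt2},\qquad
\mathbf e_2=(-\sin\psi,\cos\psi,0),\qquad
\mathbf e_3=\frac{(\cos\psi,\sin\psi,-1)}{\sqrt2}.
\]
Let $\psi$ run over a maximal $r$-separated subset of $I$, which has at most $1+|I|/r$ elements.
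The points in question lie in the boxes $|\mathbf y\cdot\mathbf e_i|\ll Mr^{i-1}$ $(i=1,2,3)$.
Majorize each box by a product of nonnegative functions with compactly supported Fourier transforms.
By Poisson summation, the box contains $O(r^3M^3/D)$ times as many points of $\Lambda$ as there are points $\xi$ of the dual lattice $\Lambda^*$ with
\[
|\xi\cdot\mathbf e_i|\le\frac1{Mr^{i-1}}\qquad(i=1,2,3).
\tag*{(4.3)}
\]
The point $\xi=\mathbf0$ accounts for the first two terms of (4.2).

Suppose that $\xi\ne\mathbf0$ satisfies (4.3). Then $|\xi|\le2/(Mr^2)$, and
\[
|\xi_1^2+\xi_2^2-\xi_3^2|=|(\xi\cdot\mathbf e_2)^2+2(\xi\cdot\mathbf e_1)(\xi\cdot\mathbf e_3)|\le\frac3{(Mr)^2}\le\frac3{D^2}.
\]
Also $\xi$ lies within $2/(Mr)$ of the line $\mathbb R\mathbf e_3$.
This confines $\psi$ to an interval of length $O(1/(Mr|\xi|))$, so $\xi$ is counted for $O(1/(Mr^2|\xi|))$ values of $\psi$.

Now $D\Lambda^*=(D/a)\mathbb Z\times\mathbb Z\times D\mathbb Z$ is contained in $a'\mathbb Z\times\mathbb Z\times a''\mathbb Z$, where $a'=(D/a)/\lceil D/a\rceil\asymp1$ and $a''=D/\lceil D\rceil\asymp1$.
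Thus $D\xi=(a'n_1,n_2,a''n_3)$ for an integer vector $\mathbf n$ with $|\mathbf n|\asymp D|\xi|\ll M$ and $|a'^2n_1^2+n_2^2-a''^2n_3^2|\le3$.
By (4.1) and dyadic summation, the sum of $1/|\xi|$ over all these $\xi$ is $O(D\log^2(2M))$.
This gives the third term of (4.2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Write $(m,k)=\mathbf v_1+\mathbf v_2$ and
\[
k_1=k\sin^2\theta,\qquad k_3=k\sin^2\theta',\qquad m_1=m\sin^2\varphi,\qquad m_3=m\sin^2\varphi'.
\]
The four angles lie in a fixed compact subinterval of $(0,\pi/2)$, and
\[
[\mathbf v_1]+[\mathbf v_2]=\sqrt{km}\cos(\theta-\varphi),\qquad
[\mathbf v_3]+[\mathbf v_4]=\sqrt{km}\cos(\theta'-\varphi').
\tag*{(4.4)}
\]
By (2.8), the two cosines differ by $O(\delta)$, where $\delta=X/(HN)$.

We have $|\sigma(\mathbf v_1)-\sigma(\mathbf v_2)|=|\log\tan\theta-\log\tan\varphi|\asymp|\theta-\varphi|$, and likewise for $\mathbf v_3,\mathbf v_4$.
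The slope of $(m,k)$ lies between the slopes of each pair.
Since the quadruple is not narrow, it follows that $|\theta-\varphi|+|\theta'-\varphi'|\gg\Theta$.
Split this quantity into $O(\log(1/\Theta))$ dyadic ranges, and consider the range where it has size $\Theta'$. Then
\[
\bigl||\theta-\varphi|-|\theta'-\varphi'|\bigr|\ll\varepsilon:=\frac\delta{\Theta'}\ll\frac{XL}N,
\tag*{(4.5)}
\]
by (2.2). Interchanging $\mathbf v_3$ and $\mathbf v_4$ reverses the sign of $\theta'-\varphi'$.
After doing so if necessary, and with $\vartheta=\theta-\theta'$ and $\psi=\varphi+\varphi'$, we have
\[
\varphi-\varphi'=\vartheta+O(\varepsilon),\qquad \psi=\theta+\theta'+O(\Theta').
\tag*{(4.6)}
\]
Now one of $|k_1-k_3|$ and $|k_1-k_4|$ is at most $\kappa K$, so there are $O(\kappa K^3)$ choices of $k_1,\dots,k_4$.

First suppose that $k_1=k_3$.
If also $m_1=m_3$, then the interchange must have taken place, so $|k_1-k_2|\le\kappa K$.
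There are $O(\kappa N^2)$ such quadruples in all dyadic ranges together.
Otherwise $0<|m_1-m_3|\ll\varepsilon M$, which leaves $O(\varepsilon MN^2)=O(XLN^2/K)$ quadruples.

Next fix $k_1,\dots,k_4$ with $k_1\ne k_3$, so that $|\vartheta|\asymp|k_1-k_3|/K$. The identities
\[
m-m_1-m_3=m\cos\psi\cos(\varphi-\varphi'),\qquad m_1-m_3=m\sin\psi\sin(\varphi-\varphi')
\]
and (4.6) give
\[
\left(\frac{m-m_1-m_3}{\cos\vartheta},\ \frac{m_1-m_3}{\sin\vartheta},\ m\right)
=m(\cos\psi,\sin\psi,1)+O\!\left(\frac{\varepsilon M}{|\vartheta|}\right).
\tag*{(4.7)}
\]
The left-hand side determines $m_1,\dots,m_4$.
It belongs to the lattice of Lemma~\ref{lem:cone} with $a=1/\cos\vartheta$ and $D=1/(n|\sin\vartheta|)$, where $n=\lceil1/(L^2|\sin\vartheta|)\rceil$.
Note that $1\le D\le L^2$ and $1/D\ll|\vartheta|+L^{-2}$.
Apply the lemma with $|I|\ll\Theta'$ and $r=(\varepsilon/|\vartheta|)^{1/2}+D/M$; if $r>1$, use the trivial bound $O(M^3)$ instead.
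The number of choices of $m_1,\dots,m_4$ is
\[
\ll\delta M^3\left(1+\frac1{L^2|\vartheta|}\right)
+\left(\frac\varepsilon{|\vartheta|}\right)^{3/2}M^3
+\left(\frac\varepsilon{|\vartheta|}\right)^{1/2}M^2L^2+ML^4.
\]
Each value of $k_1-k_3$ arises from $O(K^2)$ choices of the $k_i$.
Summing over these choices and using (4.5), we obtain
\[
\ll\delta N^3\left(\kappa+\frac1L\right)
+X^2N^2\left(\frac{L^{3/2}}{M^{1/2}}+L^{5/2}\left(\frac KM\right)^{1/2}+\frac{L^4K}M\right).
\tag*{(4.8)}
\]
The first term is $O(X\kappa N^2/H)$.
By (2.7), the second term and the earlier term $XLN^2/K$ are $O(X^2N^2/L^2)$.
The proposition follows on summing over the $O(\log(1/\Theta))=O(L)$ dyadic ranges.
\end{proof}

\section{Proof of Proposition 2.3}

In this section constants may depend on $z,g,w_0,\Gamma$, but not on $j$.
Fix $j$, and write $Y=Y_j$ and $f=f^{w_j,g}$. We allow $T/2\le t\le3T$.
On the support of $f$ we have $u\asymp KH\ge L^5H$, so the condition $u\ge U$ is automatic.

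Choose a smooth $\phi\ge0$ supported in $[-1,1]$ with $\sum_{\iota\in\mathbb Z}\phi(s-\iota)=1$. Set
\[
w_{j,\iota}(y)=w_j(y)\,\phi\!\left(\frac{\log y}\Theta-\iota\right),\qquad
f_\iota=f^{w_{j,\iota},g},\qquad
\mathcal S_\iota=\{(m,k):km>0,\ |\sigma(m,k)-\iota\Theta|\le2\Theta\}.
\]

\begin{lemma}\label{lem:phase}
The sum of $|\widehat f_\iota(\xi)|$ over all $\iota$ and all $\xi\in Q_z^{-1}\mathbb Z^2\setminus\mathcal S_\iota$ is $O(T^{-100})$.
For $\xi=(m,k)\in\mathcal S_\iota$ we have $\widehat f_\iota(\xi)=e(-2\sqrt t\,[\xi])\,a_\iota(\xi,t)$, where $a_\iota$ vanishes unless (2.9) holds, and
\[
(t\partial_t)^na_\iota\ll_n\sqrt{H/N}\qquad(n\ge0).
\tag*{(5.1)}
\]
For such $\xi$ with $k>0$,
\[
a_\iota(\xi,t)=\frac{H\,e(-1/8)}{(4kmt)^{1/4}}
\left(w_{j,\iota}\bigl(\sqrt{k/m}\bigr)\,\widehat g\bigl(H\sqrt{km/t}\bigr)+O(T^{-1/5})\right).
\tag*{(5.2)}
\]
\end{lemma}

\begin{proof}
Integrating first in $v$, we find
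\[
\widehat f_\iota(m,k)=H\int w_{j,\iota}(y)\,\widehat g\!\left(\frac{kH}{y\sqrt t}\right)
e\!\left(-\sqrt t\left(\frac ky+my\right)\right)\frac{dy}y.
\]
This vanishes unless $|k|\asymp K$. The supports of $w_{j,\iota}$ and $\widehat g$ also give (2.9) when $\xi\in\mathcal S_\iota$.
Use $\log y$ as the variable.
The $n$th derivative of the amplitude is $O_n(\Theta^{-n})$, and each derivative of the phase is $O(\Xi)$, where $\Xi=(T/H)(1+|m|/M)$.
If $\xi\notin\mathcal S_\iota$, the first derivative of the phase is $\gg\Theta\Xi$ in absolute value.
Each integration by parts then gains a factor $\Theta^2\Xi\ge T^{1/5}(1+|m|/M)$, which proves the first assertion.

Let $\xi\in\mathcal S_\iota$. By complex conjugation we may assume $k>0$.
Substitute $s=\sinh\frac12(\log y-\sigma(\xi))$, and put $\tau=4\sqrt{kmt}\asymp T/H$.
Then $\sqrt t(k/y+my)=2\sqrt t\,[\xi]+\tau s^2$, so
\[
a_\iota=H\int F(s,t)e(-\tau s^2)\,ds
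=\frac{H\,e(-1/8)}{\sqrt{2\tau}}\int\widehat F(\omega,t)\,e\!\left(\frac{\omega^2}{4\tau}\right)d\omega,
\]
where $F=2(1+s^2)^{-1/2}w_{j,\iota}(y)\,\widehat g(kH/(y\sqrt t))$ and $\widehat F$ is its transform in $s$.
The function $F$ is supported in $|s|\ll\Theta$, and $\partial_s^{n'}(t\partial_t)^nF\ll\Theta^{-n'}$.
Hence $\int|\omega|^{n'}|(t\partial_t)^n\widehat F|\,d\omega\ll\Theta^{-n'}$.
Since $\tau\Theta^2\gg T^{1/5}$ and $H^2/\tau\asymp H/N$, differentiating under the integral gives (5.1).
Replacing $e(\omega^2/4\tau)$ by $1+O(\omega^2/\tau)$ gives (5.2).
\end{proof}

Let $P_{j,\iota}$ be the part of the series (2.3) for $S_z(f_\iota)$ with $\xi\in\mathcal S_\iota$, and put $P_j=\sum_\iota P_{j,\iota}$.
By Lemma~\ref{lem:phase}, $P_j$ approximates $S_z(f)$ as required and satisfies (2.9).

\begin{lemma}\label{lem:square}
Let $\epsilon=1$ if $H\le\sqrt N$, and $\epsilon=0$ otherwise. Then
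\[
P_j^2=\rho_zH\|g\|_2^2\int w_0(y)^2\frac{dy}y+\epsilon S_z(f^2)+E_j+W_j,
\tag*{(5.3)}
\]
where $\E|E_j|=o(H)$ and $W_j$ is a trigonometric polynomial in $\x$ whose frequencies have $|k|\ll K$.
For $\kappa\ge1/L$, the part $W_j^{\kappa}$ of $W_j$ with $|k|\le\kappa K$ satisfies
\[
\E|W_j^\kappa|^2\ll\kappa\bigl(H^2+H\log(1/\Theta)\bigr).
\tag*{(5.4)}
\]
\end{lemma}

\begin{proof}
Suppose first that $H\le\sqrt N$. Define $W_j=\sum_{|\iota-\iota'|\ge5}P_{j,\iota}P_{j,\iota'}$.
In the remaining terms of $P_j^2$ we may replace $P_{j,\iota}$ by $S_z(f_\iota)$ at a total cost $O(T^{-10})$.
Since $\int g=0$, we have $S_z(f_\iota)=\sum_{\mathbf n\in\mathbb V_z}f_\iota(\mathbf n-\x)$.
So these terms form a sum over pairs of points whose columns satisfy $|\log(u/u')|\le6\Theta$.

Pairs of equal points contribute $\sum_{\mathbf n\in\mathbb V_z}f(\mathbf n-\x)^2$, which is the sum of the first two terms in (5.3).
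There are $O(\Theta(KH)^2)$ relevant pairs of distinct columns. As $uu'\le T$, the bound (3.4) shows that their mean absolute contribution is $O(H^2\Theta)=O(H/L)$.
Distinct points in a common column contribute $O(H/K^2)$, by the terms $n\ne0$ of (3.2) with $|g|$ in place of $g$.
This proves (5.3) in the first case.

Now suppose that $H>\sqrt N$. Define $W_j$ to be $P_j^2$ minus its mean over $\x$.
By (5.2), that mean equals
\[
\sum_{\substack{\xi=(m,k)\in Q_z^{-1}\mathbb Z^2\\ km>0}}c_z(\xi)^2\,\frac{H^2}{2\sqrt{kmt}}\,
w_j\bigl(\sqrt{k/m}\bigr)^2\bigl|\widehat g\bigl(H\sqrt{km/t}\bigr)\bigr|^2+O(HT^{-1/5}).
\]
On each coset of $\mathbb Z^2$ the factor $c_z(\xi)^2$ is constant, and the rest of the sum may be replaced by an integral with error $O(H/K)$.
In the variables $\sqrt{k/m}$ and $[\xi]$, this integral is $H\|g\|_2^2\int w_0^2\,dy/y$.
Together with (2.4), this proves (5.3) in the second case.

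In both cases $W_j$ is a sum over pairs $\xi_1,\xi_2$ satisfying (2.9), with $\xi_1+\xi_2\ne\mathbf0$, of terms
\[
a(\xi_1,\xi_2,t)\,e\bigl(-2\sqrt t([\xi_1]+[\xi_2])-(\xi_1+\xi_2)\cdot\x\bigr),
\qquad (t\partial_t)^na\ll_nH/N.
\]
Insert the majorant $\Omega(t/T)$, average over $\x$, and integrate by parts in $t$. For every fixed $n$,
\[
\E|W_j^\kappa|^2\ll_n\frac{H^2}{N^2}
\sum_{\substack{\xi_1+\xi_2=\xi_3+\xi_4\ne\mathbf0\\ |k_1+k_2|\le\kappa K}}
\Bigl(1+\sqrt T\,\bigl|[\xi_1]+[\xi_2]-[\xi_3]-[\xi_4]\bigr|\Bigr)^{-n}.
\tag*{(5.5)}
\]
After multiplying by the constant $Q_z$ we may take the $\xi_i$ to be integer vectors.
We call $\operatorname{sgn}k$ the sign of a vector, and distinguish three kinds of terms.

\emph{Narrow quadruples.}
These do not occur when $H\le\sqrt N$, since then $|\sigma(\xi_1)-\sigma(\xi_2)|\ge\Theta$.
So assume $\Theta=N^{-1/2}L^{-1}$.
Two of $\xi_1,\xi_2,-\xi_3,-\xi_4$ have the same sign. Their sum $\mathbf s$ has coordinates of sizes $M$ and $K$, and $|\det(\xi_i,\mathbf s)|\ll N\Theta$ for all $i$.
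If the coordinates of $\mathbf s$ have greatest common divisor $\gamma$, the determinant takes $O(1+N\Theta/\gamma)$ values, each for $O(\gamma)$ vectors $\xi_i$.
The quadruple is determined by $\mathbf s$ and two of its vectors, so the number of narrow quadruples is
\[
\ll\sum_{\gamma\ll K}\frac N{\gamma^2}(\gamma+N\Theta)^2\ll NK+N^3\Theta^2\ll\kappa N^2.
\]

\emph{Other quadruples in which three of $\xi_1,\xi_2,-\xi_3,-\xi_4$ have the same sign.}
Here the relation takes the form $\mathbf v_4=\mathbf v_1+\mathbf v_2+\mathbf v_3$ with positive vectors.
The slope of $\mathbf v_4$ lies between the other slopes, so two of those differ by at least $\Theta$. Therefore
\[
[\mathbf v_4]^2-([\mathbf v_1]+[\mathbf v_2]+[\mathbf v_3])^2
=2\sum_{i<i'\le3}[\mathbf v_i][\mathbf v_{i'}]\bigl(\cosh(\sigma(\mathbf v_i)-\sigma(\mathbf v_{i'}))-1\bigr)\gg N\Theta^2.
\]
The bracket in (5.5) is then $\gg\sqrt{TN}\,\Theta^2\ge T^{1/5}$, and these terms are negligible for large $n$.

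\emph{The remaining quadruples.}
If $\xi_1$ and $\xi_2$ have opposite signs, then after reordering $(\xi_1,\xi_2,\xi_3,\xi_4)=(\mathbf v_1,-\mathbf v_3,\mathbf v_4,-\mathbf v_2)$ with positive vectors, and Proposition~\ref{prop:count} applies.
If all $\xi_i$ have the same sign, then $\kappa\gg1$. We apply that proposition with a large constant in place of $\kappa$, and add $O(N^2)$ for the terms with $\xi_1=\xi_3$.
Summing over dyadic $X$, with $n\ge3$, bounds these terms by $O(\kappa N^2(1+H^{-1}\log(1/\Theta)))$.
This proves (5.4).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:square}]
It remains to prove (2.10). Note that $J\ll L$.
Write $W_j$ as $W_j^{1/L}$ plus the differences $W_j^{2\kappa}-W_j^\kappa$, where $\kappa=2^i/L\ll1$ and $i\ge0$.
For fixed $\kappa$, the differences belonging to distinct $j$ have disjoint frequencies, so they are orthogonal.
By (5.4) and (2.2),
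\[
\Bigl\|\sum_jW_j\Bigr\|_2
\ll\Bigl(\frac J{\sqrt L}+\sum_\kappa\sqrt{\kappa J}\Bigr)\bigl(H^2+H\log V\bigr)^{1/2}
\ll\Bigl(\frac{V^2}L+V\log V\Bigr)^{1/2}=o(V).
\tag*{(5.6)}
\]
In the same way $\sum_j\E W_j^2=o(V^2)$.

Put $A_j=S_z(f^{w_j^2,g^2})$.
Proposition~\ref{prop:var}, applied with the weights $\sum_jw_j^2$ and $w_j^2$, gives $\E|\sum_jA_j|^2\ll V$ and $\sum_j\E A_j^2\ll V$.
Summing (5.3) over $j$ now proves the first part of (2.10). The second part follows from
\[
\max_jP_j^2\le O(H)+\sum_j|E_j|+\Bigl(\sum_jA_j^2\Bigr)^{1/2}+\Bigl(\sum_jW_j^2\Bigr)^{1/2}.
\qedhere
\]
\end{proof}

\section{Proof of the Central Limit Theorem}

We use the following theorem of McLeish~\cite[Theorem~2.3]{Mc}.
If the rows of an array $(X_i)$ are martingale differences, $\E\max_iX_i^2\to0$, and $\sum_iX_i^2\to1$ in probability, then $\sum_iX_i$ converges in law to $\mathcal N(0,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
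We treat $d$ consecutive annuli together. Fix real numbers $a_0,\dots,a_{d-1}$, not all zero, and set
\[
g_0=\sum_{0\le h<d}a_h\mathbf1_{(h,h+1]},\qquad
F(u,v)=\mathbf1_{\{u,v\ge U\}}\,g_0\!\left(\frac{uv-t}H\right)=\sum_{0\le h<d}a_h\mathbf1_{\mathcal A(t+hH)}(u,v).
\tag*{(6.1)}
\]
Constants may depend on $g_0$. We first show that, for fixed $z$,
\[
V^{-1/2}S_z(F)\xrightarrow{\ \mathrm d\ }\mathcal N(0,\rho_z\|g_0\|_2^2).
\tag*{(6.2)}
\]

Choose a smooth $\chi:(0,\infty)\to[0,1]$ that equals $1$ on $(0,1/2]$ and satisfies $\chi(y)+\chi(1/y)=1$.
Write $\check f(u,v)=f(v,u)$.
The function $F-f^{\chi,g_0}-\check f^{\chi,g_0}$ equals $F\cdot(\chi(\sqrt t/u)-\chi(v/\sqrt t))$.
It is $O(H/T)$ and is supported on a set of area $O(H)$. Hence, uniformly in $z$,
\[
\E\bigl|S_z(F)-S_z(f^{\chi,g_0})-S_z(\check f^{\chi,g_0})\bigr|\ll H^2/T=o(1).
\tag*{(6.3)}
\]

Let $0<\eta<1/2$. Choose $g$ and $b\ge1$ as in Proposition~\ref{prop:square} with $\|g-g_0\|_2\le\eta$.
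Put $\Gamma=16Ab^2/\eta$, with $A$ so large that $\log(A/4)\ge(1-\eta^2)\log\Gamma$, and take $w_0=1$ on $[2,A/2]$.
Since $J\log\Gamma\sim L/2$, the function $w_*=\sum_jw_j$ satisfies
\[
\int_{U/(2\sqrt T)}^2(\chi-w_*)^2\frac{dy}y\le\eta^2L.
\]
Apply Proposition~\ref{prop:var} to $f^{\chi,g_0-g}$ and to $f^{\chi-w_*,g}$.
It shows that $S_z(f^{\chi,g_0})$ differs from $\sum_jP_j$ by $O(\eta\sqrt V)$ in $L^2$.
By symmetry, the same holds for $S_z(\check f^{\chi,g_0})$ and the polynomials $P_j(x_2,x_1)$.

List these $2J$ polynomials as $B_1,\dots,B_{2J}$, in increasing order of their frequencies in $x_2$.
By (2.9) and the choice of $\Gamma$, the frequencies of $B_i$ in $x_2$ satisfy
\[
k_i^-\le|k|\le k_i^+,\qquad k_{i+1}^-\ge k_i^+/\eta.
\tag*{(6.4)}
\]
Let $\zeta_1,\zeta_2,\dots$ be independent of each other and of $(t,\x)$, with density proportional to $s^{-4}\sin^4(\pi s/2)$.
They have finite variance, and $\E e(\omega\zeta_i)=0$ for $|\omega|\ge1$. Put
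\[
\x_i=\x+\Bigl(0,\ \frac{\zeta_1}{k_1^-}+\dots+\frac{\zeta_i}{k_i^-}\Bigr),\qquad
D_i=B_i(\x_i),\qquad B_i^*=B_i(\x_{2J}).
\tag*{(6.5)}
\]
Averaging over $\zeta_i$ annihilates every frequency of $B_i$.
So the $D_i$ are martingale differences for the $\sigma$-algebras $\mathcal F_i$ generated by $t,\x,\zeta_1,\dots,\zeta_i$.
Also $(t,\x_{2J})$ has the same law as $(t,\x)$ modulo the period.

By (6.4), $\E|\x_{2J}-\x_i|^2\ll(\eta/k_i^+)^2$, so Parseval's identity gives $\E|B_i^*-D_i|^2\ll\eta^2\,\E B_i^2$.
The differences $B_i^*-D_i$ have disjoint frequencies in $\x$ and are therefore orthogonal.
Moreover $\sum_i\E B_i^2\ll V$ by (2.10). Thus
\[
\E\Bigl|\sum_i(B_i^*-D_i)\Bigr|^2\ll\eta^2V,\qquad \E\sum_i\bigl|(B_i^*)^2-D_i^2\bigr|\ll\eta V.
\]
Evaluate $S_z(F)$ at $\x_{2J}$. Combining these bounds with (2.10) and (6.3), we obtain, for $T$ large in terms of $\eta$,
\[
\E\Bigl|S_z(F)-\sum_iD_i\Bigr|\ll\eta\sqrt V,\qquad
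\E\Bigl|\sum_iD_i^2-\rho_z\|g_0\|_2^2V\Bigr|\ll\eta V,\qquad
\E\max_iD_i^2\ll\eta V.
\]
The constants are independent of $\eta$.
Letting $\eta$ tend to zero sufficiently slowly with $T$, we deduce (6.2) from McLeish's theorem.

If $\mathbb S=\mathbb Z^2$, put $z'=1$. If $\mathbb S=\mathbb V$, put $z'=T^3$.
In the latter case, (2.6) and (6.3) give
\[
\E\Bigl|S_{z'}(F)-\frac{\rho_{z'}}{\rho_z}S_z(F)\Bigr|\ll\sqrt{V/z}+o(1).
\]
We let $T\to\infty$ and then $z\to\infty$.
In both cases $V^{-1/2}S_{z'}(F)$ tends in law to $\mathcal N(0,\rho\|g_0\|_2^2)$.
Set $Z(t)=(\rho V)^{-1/2}S_{z'}(\mathbf1_{\mathcal A(t)})$.
As the $a_h$ were arbitrary, $Z(t),Z(t+H),\dots,Z(t+(d-1)H)$ converge jointly to independent standard normal variables.

We now pass to individual centres.
Fix $\nu$, and let $\Phi$ be $\mathbf1_{[\nu,\infty)}$ minus its Gaussian mean.
Shifting $t$ by $hH$ changes an average over $[T,2T]$ by $O(dH/T)$, so
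\[
\limsup_{T\to\infty}\E\left|\frac1T\int_T^{2T}\Phi(Z(t))\,dt\right|
\le\lim_{T\to\infty}\E\left|\frac1d\sum_{0\le h<d}\Phi(Z(t+hH))\right|\le d^{-1/2}.
\tag*{(6.6)}
\]
Let $d\to\infty$. Using a finite grid of values of $\nu$ and monotonicity, we conclude that $\E\,\mathcal D_T(Z)\to0$.

For a periodic function of $\x$, the mean over $|\x|\le R$ tends to the mean over a period.
This proves (1.3) for $\mathbb Z^2$.
For $\mathbb V$, the set $\mathbb V_{z'}\setminus\mathbb V$ has upper density $O(\sum_{p>z'}p^{-2})=O(T^{-3})$, while all the annuli lie in $[0,3T]^2$.
Outside a set of centres of upper density $O(1/T)$, the counts for $\mathbb V$ and $\mathbb V_{z'}$ therefore agree for every $t\in[T,2T]$.
Finally $\rho_{z'}-\rho\ll T^{-3}$, so the change of centring is negligible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:div}]
Take $\mathbb S=\mathbb Z^2$ and $\x=(-\alpha,-\beta)$.
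If $H\le1$, then $D(t+H;\alpha,\beta)-D(t;\alpha,\beta)=G(t;\x)$, and the two centrings differ by $O(1)$.

If $H>1$, we must add the points with $1\le u<H$ and those with $1\le v<H$.
Expand the first count as in (3.1), with $q=1$ and $g=\mathbf1_{(0,1]}$. The term $k=0$ is
\[
H\sum_{1\le n_1+\alpha<H}\frac1{n_1+\alpha}=H\bigl(\log H-\Psi(1+\alpha)\bigr)+O(1).
\]
The other terms have mean square $O(H)$.
Indeed, the count in one column takes at most two consecutive values, so it has variance at most $1$, and distinct columns are handled by (3.3).
The second count is symmetric.
Since $H=o(V)$ and $\meas\mathcal A(t)=H\log(t/H^2)+o(1)$, the corollary follows from Theorem~\ref{thm:clt}.
\end{proof}

\section{Comparison with a Poisson Process}

For a Poisson process of intensity $\rho$, the count in $\mathcal A(t)$ has mean and variance $\rho\meas\mathcal A(t)$.
Theorem~\ref{thm:clt} shows that coprime pairs have the same fluctuations in thin hyperbolic annuli, although in disks their variance is far below the mean~\cite{Ji}.
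The agreement persists at bounded area.

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Now $U=1$, $L=\log(T/H^2)\sim\log T$ and $H\sim\lambda/L$.
Fix $z$, take $F$ as in (6.1) with all $a_h\ge0$, and put $g_1=1-e^{-g_0}$. Constants may depend on $z$, $g_0$ and $\lambda$.

Let $u_1=L^{10}$, $u_{i+1}=L^{20}e^{\sqrt L}u_i$ and $I_i=[u_i,e^{\sqrt L}u_i]$.
Keep the $J\sim\sqrt L$ intervals $I_i$ contained in $[1,TL^{-10}]$.
The part of the support of $F$ with $u\notin\bigcup_iI_i$ has area $O(H\sqrt L\log L)=o(1)$, so with probability $1-o(1)$ it contains no point.
Let $A_i(\x)$ and $A_i'(\x)$ be the sums of $F$ and of $1-e^{-F}$ over the points of $\mathbb V_z-\x$ with $u\in I_i$.
Then $\E A_i'=\mu_*:=\rho_zH\sqrt L\int g_1$.
Define $\x_i$ and $\mathcal F_i$ as in (6.5), with $k_i^-=u_iL^{-10}$. We need three estimates.

First, a vertical shift by $s$ changes the contribution of one column with probability $O(|s|)$.
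Hence $A_i(\x_J)\ne A_i(\x_i)$ with probability $O(e^{\sqrt L}u_i/k_{i+1}^-)=O(L^{-10})$.

Second, $|1-e^{-A_i}-A_i'|$ is at most the number of pairs of points counted by $A_i$.
Each column holds at most one such point.
By (3.4), the mean number of pairs is $O(H^2L)=O(1/L)$.

Third, the conditional mean of $A_i'(\x_i)$ given $\mathcal F_{i-1}$ retains only frequencies in $x_2$ of size less than $k_i^-$.
Expand as in (3.1) on each coset of $Q_z\mathbb Z^2$ in $\mathbb V_z$, with the weight $\mathbf1_{I_i}(u)$, and integrate directly over $t$.
The mean square distance of this conditional mean from $\mu_*$ is
\[
\ll\frac{H^2}{u_i^2}+\sum_{0<|k|\le Q_zk_i^-}\left(\frac{H^2}{u_i}+\sum_{u\ne u'}\frac{H^2}{T|k||u-u'|}\right)\ll L^{-10}.
\]

The last two estimates give $\E\bigl|\E(e^{-A_i(\x_i)}\mid\mathcal F_{i-1})-(1-\mu_*)\bigr|\ll1/L$.
Removing the factors one at a time, starting from the last, and using the first estimate, we obtain
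\[
\E\exp\Bigl(-\sum_{\mathbf n\in\mathbb V_z}F(\mathbf n-\x)\Bigr)
=(1-\mu_*)^J+o(1)\longrightarrow\exp\Bigl(-\rho_z\lambda\sum_{0\le h<d}(1-e^{-a_h})\Bigr).
\tag*{(7.1)}
\]
So the counts in $d$ consecutive annuli converge to independent Poisson variables of mean $\rho_z\lambda$.
Passing from $\mathbb V_z$ to $\mathbb V_{T^3}$ removes $O(1/z)$ points on average, so the same holds for $\mathbb V_{T^3}$ with mean $6\lambda/\pi^2$.
The argument from (6.6) onwards, with $\Phi$ equal to $\mathbf1_{\{n\}}$ minus its Poisson mean, completes the proof.
\end{proof}

\section{Statement on the Use of AI}

This paper, including its proofs, was written by an AI system.

\end{document}
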